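\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\End{\operatorname{End}\nolimits}
\def\Ext{\operatorname{Ext}\nolimits}
\def\Hom{\operatorname{Hom}\nolimits}
\def\id{\operatorname{id}\nolimits}
\def\tr{\operatorname{tr}\nolimits}
\def\Gg{{\mathfrak{g}}}
\def\Gsl{{\mathfrak{sl}}}
\def\GA{{\mathfrak{A}}}
\def\CA{{\mathcal{A}}}
\def\CC{{\mathcal{C}}}
\def\CE{{\mathcal{E}}}
\def\CG{{\mathcal{G}}}
\def\CL{{\mathcal{L}}}
\def\CT{{\mathcal{T}}}
\def\CU{{\mathcal{U}}}
\def\CV{{\mathcal{V}}}
\def\CW{{\mathcal{W}}}
\def\BC{{\mathbf{C}}}
\def\BZ{{\mathbf{Z}}}
\def\eps{\varepsilon}
\let\eps\varepsilon
\def\iso{\buildrel \sim\over\to}

\begin{document}

\title{Uniqueness of higher tensor products}
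\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Losev and Webster gave axioms for the tensor product of two arbitrary abelian
$2$-representations of a Kac--Moody algebra and left its uniqueness open. We prove that in finite
type a tensor product is determined by its associated graded category, with the Hecke structure
induced on it. This fails in every infinite symmetrizable type, but remains true there when one of
the factors is isotypic. We obtain these results by reconstructing each standardly filtered object
from the family of all its translates.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A basic problem of higher representation theory is to recognize a category from the action of a
Kac--Moody algebra $\Gg$ on it. Simple $2$-representations are classified by their highest weights
\cite{ChRou,Rou}. Losev and Webster \cite{LoWe} treated tensor products of simple
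$2$-representations: they characterized Webster's categories \cite{We1} by means of a standardly
stratified structure. Their axioms have been adapted to $\Gsl_\infty$ in \cite{BrLoWe} and to
products of highest and lowest weight modules in \cite{Lee}. In all of these works, the factors
are simple.

In \cite[Remark 3.6]{LoWe}, Losev and Webster give axioms for a tensor product $\CC$ of two
\emph{arbitrary} abelian $2$-representations $\CV_1$ and $\CV_2$, and they leave open its existence
and its uniqueness. In this article, we settle the uniqueness question.

\smallskip
The axioms require $\CC$ to be standardly stratified with associated graded category
$\CG=\CV_1\boxtimes\CV_2$, and they prescribe the effect of the functors $E_i$ and $F_i$ on standard
objects. They do not involve the Hecke operators $x$ and $\tau$, which must be taken into account
even when $\CV_2$ is trivial (Remark \ref{re:dots}). We show that these operators induce a Hecke
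structure on $\CG$. The question is then whether $\CG$, with that structure, determines $\CC$.

We prove that it does when $\Gg$ has finite type, and for arbitrary symmetrizable $\Gg$ when one
of the two factors has an isotypic Grothendieck group (Theorem \ref{th:unique}). In those cases
there is at most one tensor product whose Hecke operators induce those of $\CV_1$ and $\CV_2$.
For every $\Gg$ of infinite type, we construct two inequivalent tensor products with the same
induced structure (Theorem \ref{th:infinite}).

\smallskip
Our method comes from the work of Ebert and Rouquier \cite{EbRou}. To identify a tensor product
with one of Webster's categories, they use all the translates of an object by powers of $E$ in
place of a minimal generator. They determine $x$ and $\tau$ through a faithful functor to a simpler
category and conclude by counting dimensions. For us the simpler category is $\CG$. The functor $G$
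that takes a standardly filtered object $M$ to its associated graded is not faithful, so we
record $G(uM)$ for every word $u$ in the $E_i$'s. Families of this kind satisfy a Leibniz rule, and the
families satisfying that rule form a category $\CT$ that depends only on the induced structure on
$\CG$. We prove that $\CT$ is the category of standardly filtered objects of $\CC$
(Theorem \ref{th:main}). Extensions between adjacent strata are obtained by a dimension count, and the
other ones by descent along the $E_i$'s.

\smallskip
Tensor products of $2$-representations are a part of the program of Crane and Frenkel \cite{CrFr},
and they are being approached by quite different methods, see for example \cite{MaRou,Mc,EbRou,Ag}.
We do not consider existence here. Our result provides a way to identify abelian tensor products
without comparing their constructions.

\section{Notations}

All categories and functors are linear over a fixed field $k$. Horizontal compositions are denoted
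by juxtaposition, and we often omit the object at which a natural transformation is evaluated.

Let $\Gg$ be a symmetrizable Kac--Moody algebra with weight lattice $P$ and with linearly independent
simple roots $(\alpha_i)_{i\in I}$, where $I$ is finite. We write $\beta\ge 0$ if $\beta$ is a sum
of simple roots, and $\beta>0$ if in addition $\beta\neq 0$. We fix a map $\ell:P\to\BZ$ such that
$\ell(\mu+\alpha_i)=\ell(\mu)+1$ for all $\mu$ and $i$.

\section{$2$-Representations}

\subsection{Words}
\label{se:words}
Let $\CU$ be the strict monoidal category generated by objects $E_i$ and by arrows $x:E_i\to E_i$
(dots) and $\tau:E_iE_j\to E_jE_i$ (crossings), subject to the quiver Hecke relations for a
homogeneous choice of parameters \cite{KhLa1,Rou}, \cite[Definition 1.1]{Br}. Its objects are called
words, and $1$ is the empty word.

A dot slides through a crossing up to $\pm\delta_{ij}\id$. The two sides of a braid relation differ
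by a polynomial in the dots, which is zero unless the word is $E_iE_jE_i$ with $i\neq j$. There is a
monoidal isomorphism $\CU\iso\CU^{\mathrm{opp}}$ that fixes words and dots and sends crossings to
crossings.

A shuffle $s$ of two words $v$ and $w$ into a word $u$ defines a product of crossings
$\tau_s:vw\to u$. We denote by $\omega_{v,w}:vw\to wv$ the one that exchanges the two words. The
basis theorem for quiver Hecke algebras \cite[Theorem 3.7]{Rou} has the following consequences.
\begin{itemize}
\item[(B1)] Every arrow $vw\to u$ is a sum of arrows $\tau_s\circ(\phi\psi)$, where $\phi$ has source
$v$ and $\psi$ has source $w$.
\item[(B2)] Every arrow $vE_i\to E_ju$ is a sum of arrows $E_j\phi\circ\chi E_i$ (if $u\neq 1$) and
$x^mu\circ\omega_{u,E_i}\circ\chi E_i$ (if $i=j$).
\end{itemize}

\subsection{Adjunctions}
\label{se:adj}
Let $\GA$ be the Kac--Moody $2$-category. The definitions of \cite{Rou} and \cite{KhLa2} agree by
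\cite{Br}. There are adjunctions
$$\eta:1\to E_iF_i,\ \eps:F_iE_i\to 1\quad\text{ and }\quad
\bar\eta:1\to F_iE_i,\ \bar\eps:E_iF_i\to 1.$$
Let $\sigma:F_iE_j\to E_jF_i$ and $\bar\sigma:E_jF_i\to F_iE_j$ be the mates of $\tau$ for the first and
for the second of them. Given an object $M$ of a $2$-representation and $\phi\in\End(E_iM)$, we put
$$\tr(\phi)=\eps\circ F_i\phi\circ\bar\eta\in\End(M).$$

Let $\kappa\in P$, $n=\langle\kappa,\alpha_i^\vee\rangle$ and $\Pi_\kappa=\End_\GA(1_\kappa)$. We
will use the following properties of $\GA$.
\begin{itemize}
\item[(A1)] The map $\sigma$ is invertible if $i\neq j$. If $i=j$, then the map
\begin{align*}
(\sigma,(x^mF_i\circ\eta)_{0\le m<n})&:F_iE_i1_\kappa\oplus 1_\kappa^{\oplus n}\to E_iF_i1_\kappa
&&\text{ for }n\ge 0\\
(\sigma,(\eps\circ F_ix^m)_{0\le m<-n})&:F_iE_i1_\kappa\to E_iF_i1_\kappa\oplus 1_\kappa^{\oplus -n}
&&\text{ for }n\le 0
\end{align*}
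is invertible.
\item[(A2)] There are $a\in k^\times$ and $z_{rs}\in\Pi_\kappa$, almost all zero, such that
$$\id_{E_jF_i1_\kappa}=a\,\sigma\circ\bar\sigma+
\delta_{ij}\sum_{r,s}x^rF_i\circ\eta\circ z_{rs}\circ\bar\eps\circ x^sF_i.$$
\item[(A3)] We have $\tr(\tau)=p(x)$ in $\End(1_\kappa E_i)$, for a polynomial $p$ with coefficients in
$\Pi_\kappa$. If $n\ge 0$, then $p$ has degree $n$ and its leading coefficient is in $k^\times$. If $n<0$,
then $p=0$, and $\tr(x^m)\in\Pi_\kappa$ is zero for $m<-n-1$ and is in $k^\times$ for $m=-n-1$.
\item[(A4)] The canonical map $\Pi_\kappa\otimes\End_\CU(u)\to\End_\GA(1_\kappa u)$ is bijective for every
word $u$.
\end{itemize}
The first three are the inversion, curl and bubble relations \cite{KhLa2,Br}. The last one is a case
of the non-degeneracy theorem \cite{We1,We2}.

\smallskip
A $2$-representation $\CV=\bigoplus_\nu\CV_\nu$ is called \emph{finite} if each $\CV_\nu$ is the
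category of finite-dimensional modules over a split finite-dimensional algebra, if the $E_i$'s, the
$F_i$'s and the dots are locally nilpotent, and if the weights of $\CV$ are bounded above by finitely many
elements of $P$. The functors $E_i$ and $F_i$ are then exact and preserve projective objects, and
$\BC\otimes K_0(\CV)$ is an integrable $\Gg$-module.

Let $S$ be a simple object of $\CV$ and let $b$ be maximal such that $E_i^bS\neq 0$. We have the
following result \cite[Proposition 5.20]{ChRou}, see also \cite[\S 4]{BrDa}.
\begin{itemize}
\item[(CR)] The object $E_i^bS$ is the sum of $b!$ copies of a simple object. If $b>0$, then $E_iS$ has a
simple head, and this head is not killed by $E_i^{b-1}$.
\end{itemize}

\subsection{Descent}
Let $\CC$ be a $2$-representation. A \emph{descent datum} of weight $\nu$ is a functor $N$ from the
full subcategory of non-empty words of $\CU$ to $\CC$ that commutes strictly with the left actions of
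$\CU$ and such that $N(E_i)\in\CC_{\nu+\alpha_i}$ for all $i$. An object $M\in\CC_\nu$ defines a
descent datum $DM:u\mapsto uM$.

Given a descent datum $N$ and $i\in I$, we put
$$c_i=\tr(N(\tau))-p(N(x))\in\End(N(E_i)),$$
where $p$ is given by (A3) for $\kappa=\nu+\alpha_i$. This endomorphism is natural in $N$ and it
vanishes when $N=DM$. The equation $c_i=0$ plays the role of a cyclotomic relation, and the next two
lemmas are in the spirit of the study of cyclotomic quotients in \cite{KaKa,We1}.

\begin{lemma}
\label{le:curl}
We have $E_jc_i=0$ for all $i,j\in I$.
\end{lemma}

\begin{proof}
The algebra $\Lambda=\Pi_{\nu+\alpha_i+\alpha_j}\otimes\End_\CU(E_jE_i)$ acts on $N(E_jE_i)$. We show first
that $E_jc_i$ is given by an element $z\in\Lambda$ that depends neither on $\CC$ nor on $N$. This holds
for $E_jp(N(x))$, by (A4) applied to $u=E_j$.

Inserting (A2) in $E_j\tr(N(\tau))=E_j\eps\circ E_jF_iN(\tau)\circ E_j\bar\eta$, we obtain
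$$E_j\tr(N(\tau))=a\tr\bigl(N(\tau E_i\circ E_j\tau\circ\tau E_i)\bigr)+
\delta_{ij}\sum_{r,s}z_{rs}N(x^rE_i\circ\tau\circ x^sE_i).$$
The last sum has the required form. In $\End(E_iE_jE_i)$, the element
$\tau E_i\circ E_j\tau\circ\tau E_i$ is the sum of $E_i\tau\circ\tau E_j\circ E_i\tau$ and of terms
$x^m\phi$ with $\phi\in\End(E_jE_i)$. We have $\tr(N(x^m\phi))=\tr(x^m)N(\phi)$ and
$$\tr\bigl(N(E_i\tau\circ\tau E_j\circ E_i\tau)\bigr)=N(\tau)\circ\tr\bigl(\tau N(E_j)\bigr)\circ N(\tau).$$
The middle factor comes from the action of $\GA$ on the object $N(E_j)$, so it is computed by (A3).
This proves the existence of $z$.

Take now for $\CC$ the $2$-representation $\GA 1_\nu$ and let $N=D1_\nu$. Then $c_i=0$, so $z$ has image
zero in $\End_\GA(E_jE_i1_\nu)$. It follows from (A4) that $z=0$.
\end{proof}

\begin{lemma}
\label{le:descent}
Assume $\CC$ is finite. Let $N$ be a descent datum of weight $\nu$ and let $M\in\CC_{\nu+\alpha_i}$.
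The map
$$\Hom(DF_iM,N)\to\Hom_\CC(M,N(E_i)),\ g\mapsto g_{E_i}\circ\eta$$
is injective. It is bijective if $c_i=0$.
\end{lemma}

\begin{proof}
Let $f:M\to N(E_i)$ and let $u$ be a non-empty word. Given $\phi:vE_i\to u$, we put
$A_\phi(f)=N(\phi)\circ vf:vM\to N(u)$. Given $\psi:vE_i\to E_iu$, let $B_\psi(f):F_ivM\to N(u)$ be
adjoint to $A_\psi(f):vM\to E_iN(u)$. Let $\check{x}\in\End(F_i)$ be the mate of $x$. For every $N$
and $f$, we have
\begin{equation}
\label{eq:AB}
\begin{gathered}
A_{E_j\phi}=E_jA_\phi,\qquad A_{x^mu\circ\psi}=E_iB_\psi\circ x^mF_i\circ\eta,\qquad
A_{\phi\circ\chi E_i}=A_\phi\circ\chi,\\
B_{E_i\phi}=A_\phi\circ\eps,\qquad B_{\tau u\circ E_j\psi}=E_jB_\psi\circ\sigma,\qquad
B_{x^mu\circ\psi\circ\chi E_i}=B_\psi\circ\check{x}^m\chi.
\end{gathered}
\end{equation}

Consider the descent datum $DF_iM$ and the map $\eta$. We have $B_\tau(\eta)=\sigma$ and
$A_{x^m}(\eta)=x^mF_i\circ\eta$. By (A1), (\ref{eq:AB}) and induction on the length of $u$, the images of
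the maps $A_\phi(\eta)$ and $B_\psi(\eta)$ generate $uF_iM$. A morphism $g$ with
$g_{E_i}\circ\eta=f$ satisfies
\begin{equation}
\label{eq:gAB}
g_u\circ A_\phi(\eta)=A_\phi(f)\quad\text{ and }\quad g_u\circ B_\psi(\eta)=B_\psi(f).
\end{equation}
This gives the injectivity.

\smallskip
Assume now $c_i=0$ and fix $f$. For $j\neq i$, we put $g_{E_j}=B_\tau(f)\circ\sigma^{-1}$. To
define $g_{E_i}$, we view objects of $\CC_{\nu+\alpha_i}$ as modules and we consider
$$\Sigma_f=\bigl(B_\tau(f),(A_{x^m}(f))_{m\ge 0}\bigr):F_iE_iM\oplus M[x]\to N(E_i).$$
Sliding dots through the crossing and using $c_i=0$, we find
$$B_\tau(f)\circ F_ix^m\circ\bar\eta=\tr(N(\tau\circ x^mE_i))\circ f=p_m(N(x))\circ f,$$
where $p_m=x^mp\pm\sum_{r+s=m-1}\tr(x^r)x^s$ does not depend on $N$ or $f$. So the maps
$$\rho_m=(F_ix^m\circ\bar\eta,-p_m):M\to F_iE_iM\oplus M[x]$$
are killed by $\Sigma_f$ and by $\Sigma_\eta$.

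Let us check that their images generate $\ker\Sigma_\eta$. Put
$n=\langle\nu+\alpha_i,\alpha_i^\vee\rangle$. By (A3), the polynomial $p_m$ is zero if $n+m<0$, and otherwise
it has degree $n+m$ and an invertible leading coefficient. Modulo the images of the $\rho_m$'s, every
element is therefore in $F_iE_iM\oplus\bigoplus_{0\le m<n}Mx^m$. If $n\ge 0$, the map $\Sigma_\eta$ is
injective on that submodule by (A1). If $n<0$, then (A1) identifies $\ker\sigma$ with $M^{\oplus -n}$.
The maps $\rho_m$ for $m<-n$ take values in $\ker\sigma$ and they generate it, because the matrix
$(\tr(x^{r+m}))_{0\le r,m<-n}$ is invertible by (A3).

We deduce that $\Sigma_f=g_{E_i}\circ\Sigma_\eta$ for a unique map $g_{E_i}$. We put
$g_{uE_j}=ug_{E_j}$. The equalities (\ref{eq:gAB}) hold for $\phi=x^m$ and $\psi=\tau$. By (B2) and
(\ref{eq:AB}), they follow in general by induction on the length of $u$, treating $A$ before $B$ at
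each step. Given $\chi:u\to\tilde u$, we have $N(\chi)\circ A_\phi=A_{\chi\circ\phi}$ and
$N(\chi)\circ B_\psi=B_{E_i\chi\circ\psi}$. So (\ref{eq:gAB}) shows that $g$ is natural in $u$, and
$g$ is a morphism of descent data.
\end{proof}

\section{Stratified tensor products}

\subsection{Axioms}
Let $\CG=\bigoplus_{\lambda,\mu}\CG_{\lambda,\mu}$ be a finite $2$-representation of $\Gg\oplus\Gg$,
with functors $E_i^1,F_i^1$ and $E_i^2,F_i^2$. The main example is the Deligne product
$\CV_1\boxtimes\CV_2$ of two finite $2$-representations of $\Gg$. We order the weights of $\CG$ by
$(\lambda,\mu)\le(\lambda-\beta,\mu+\beta)$ for $\beta\ge 0$.

A \emph{tensor product over $\CG$} is a finite $2$-representation $\CC$ of $\Gg$ with the following
structure \cite[Remark 3.6]{LoWe}. First, each $\CC_\nu$ is standardly stratified for this order, with
strata the categories $\CG_{\lambda,\mu}$ for $\lambda+\mu=\nu$. Recall from \cite[\S 2.1]{LoWe} that this
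means that $\CG_\xi=\CC_{\le\xi}/\CC_{<\xi}$, that the quotient functor has an exact left adjoint
$\Delta$, and that given $X$ projective in $\CG_\xi$, the kernel of a projective cover of $\Delta X$ is
filtered by objects $\Delta X'$ with $X'$ projective in a higher stratum. Second, for every
$X\in\CG_\xi$ and $i\in I$, there are exact sequences
\begin{equation}
\label{eq:axiom}
\begin{gathered}
0\to\Delta E_i^2X\to E_i\Delta X\to\Delta E_i^1X\to 0,\\
0\to\Delta F_i^1X\to F_i\Delta X\to\Delta F_i^2X\to 0.
\end{gathered}
\end{equation}
These sequences are not required to be functorial.

From now on, we fix a tensor product $\CC$ over $\CG$.

\subsection{Standard filtrations}
A \emph{pair of degree $\beta$} is a pair $(X,Y)$ with $X\in\CG_{\lambda,\mu}$ and
$Y\in\CG_{\lambda-\beta,\mu+\beta}$ for some $\lambda,\mu$. For such a pair, we have \cite[\S 2.1]{LoWe}
\begin{equation}
\label{eq:ext}
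\Ext^*_\CC(\Delta X,\Delta Y)=\begin{cases}0&\text{ if }\beta\not\ge 0\\
\Ext^*_\CG(X,Y)&\text{ if }\beta=0.\end{cases}
\end{equation}

Let $\CE$ be the full subcategory of $\CC$ of objects with a finite filtration by objects $\Delta X$. It
contains the projective objects and it is closed under extensions and under kernels of surjections
\cite[Lemma 2.5 and Proposition 2.7]{LoWe}. So it is an exact category with the same projective objects
and the same $\Ext$-groups as $\CC$. It is stable under $E_i$ and $F_i$.

The \emph{level} of $\CG_{\lambda,\mu}$ is $\ell(\mu)$. By (\ref{eq:ext}), an object $M\in\CE$ has a
functorial decreasing filtration such that $M^{\ge l}/M^{\ge l+1}\simeq\Delta G^lM$, where $G^lM\in\CG$ has
level $l$. The functor $G=\bigoplus_lG^l:\CE\to\CG$ is exact \cite[Lemma 2.3]{LoWe} and $G\Delta=\id$. The
levels of $M$ are those of $GM$. If $M$ has levels $\ge l$ and $M'$ has levels $\le l$, then a map
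$h:M\to M'$ is determined by $G^lh$.

\subsection{Induced structure}
The following construction is a form of the categorical splitting of \cite{Lo,LoWe}.
Given $X\in\CG$ of level $l$, we put
$$E'_iX=G^lE_i\Delta X\quad\text{ and }\quad E''_iX=G^{l+1}E_i\Delta X.$$
These are exact functors, and $E'_iX\simeq E^1_iX$ and $E''_iX\simeq E^2_iX$ for every object $X$.
Given a word $v$, we denote by $v'$ and $v''$ the corresponding compositions.

Let $M\in\CE$. Applying $G^lE_i$ to $0\to M^{\ge l}\to M\to M/M^{\ge l}\to 0$ and summing over $l$, we
obtain a functorial exact sequence
$$0\to E'_iGM\xrightarrow{\iota}GE_iM\xrightarrow{\pi}E''_iGM\to 0.$$
We define $\iota^v:v'GM\to GvM$ and $\pi^v:GvM\to v''GM$ inductively, by
$\iota^{E_iv}=\iota\circ E'_i\iota^v$ and $\pi^{E_iv}=E''_i\pi^v\circ\pi$.

\begin{lemma}
\label{le:induced}
There are unique actions $\phi\mapsto\phi'$ and $\phi\mapsto\phi''$ of $\CU$ on $\CG$ and unique morphisms
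$t:E'_iE''_j\to E''_jE'_i$ such that
$$G\phi\circ\iota^v=\iota^w\circ\phi',\quad \pi^w\circ G\phi=\phi''\circ\pi^v\quad\text{ for all }
\phi:v\to w$$
and
$$\pi\circ G\tau\circ\iota=E''_j\iota\circ t\circ E'_i\pi:\ E'_iGE_j\to E''_jGE_i.$$
\end{lemma}

\begin{proof}
The map $\iota^v:v'G^lM\to G^lvM$ is invertible when $M$ has levels $\ge l$. So the first equality for
$M=\Delta X$ defines $\phi'$ on $X$. It holds for all $M$ by naturality with respect to
$\Delta G^lM\leftarrow M^{\ge l}\to M$. Taking $M=u\Delta X$, we find $(\phi u)'=\phi'u'$, while
$(u\phi)'=u'\phi'$ by naturality of $\iota^u$. The case of $\phi''$ is dual.

Consider the component $E'_iG^{l+1}E_jM\to E''_jG^lE_iM$ of the last equality. When $M=\Delta X$ has
level $l$, the maps $E''_j\iota$ and $E'_i\pi$ are identities, and the equality defines $t$. The map
$M\to M/M^{\ge l+1}$ induces an isomorphism on the target, so it is enough to consider objects $M$ with
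levels $\le l$. For those, $\Delta G^lM\to M$ induces an isomorphism on the source.
\end{proof}

We call the two actions and the maps $t$ the \emph{induced structure} on $\CG$. We say that $\CC$ is
\emph{strict} if there are isomorphisms $E'_i\iso E^1_i$ and $E''_i\iso E^2_i$ that are compatible with $x$
and $\tau$ and that take $t$ to the commutation isomorphism $E^1_iE^2_j\iso E^2_jE^1_i$.

\begin{rem}
\label{re:dots}
Let $\Gg=\Gsl_2$ and $A=k[z]/z^2$. Given $a\in\{0,z\}$, let $\CV^a$ be the sum of two copies of the
category of finite-dimensional $A$-modules, in weights $\pm1$, where $E$ and $F$ are the identity
functors between them and $x=a$. Both $\CV^0$ and $\CV^z$ are tensor products of $\CV^0$ with the trivial
$2$-representation, and they are not equivalent. So a uniqueness statement has to refer to the induced
structure.
\end{rem}

\subsection{Extensions between standard objects}

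\begin{lemma}
\label{le:euler}
Let $(X,Y)$ be a pair of degree $\alpha_i$ with $X$ projective. We have
$\Ext^m_\CC(\Delta X,\Delta Y)=0$ for $m\ge 2$ and
$\dim\Ext^1_\CC(\Delta X,\Delta Y)=\dim\Hom_\CC(\Delta X,\Delta Y)$.
\end{lemma}

\begin{proof}
Let $X'$ be a projective object of a stratum higher than that of $X$. The degree of $(X',Y)$ is not $>0$,
hence $\Ext^{>0}(\Delta X',\Delta Y)=0$. A projective cover of $\Delta X$ gives the first assertion.

Let $K$ be the complexified Grothendieck group of projective objects of $\CG$. Its weight spaces are dual
to those of $\BC\otimes K_0(\CG)$ for the pairing $\langle X,Y\rangle=\dim\Hom(X,Y)$. The objects
$\Delta X$ with $X$ projective have finite projective dimension. We define
$h:K_{\lambda,\mu}\to K_{\lambda-\alpha_i,\mu+\alpha_i}$ by
$\langle hX,Y\rangle=\sum_m(-1)^m\dim\Ext^m(\Delta X,\Delta Y)$.

Let $X\in\CG_{\lambda,\mu}$ be projective and let $Z\in\CG_{\lambda,\mu+\alpha_i}$. The isomorphism
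$\Ext^*(E_i\Delta X,\Delta Z)\simeq\Ext^*(\Delta X,F_i\Delta Z)$ gives
$$\langle hE^1_iX,Z\rangle+\langle E^2_iX,Z\rangle=\langle hX,F^1_iZ\rangle+\langle X,F^2_iZ\rangle.$$
So $h$ commutes with $E_i^1$. A linear map of weight $-2$ between finite-dimensional $\Gsl_2$-modules that
commutes with the raising operator is zero. Hence $h=0$.
\end{proof}

We say that $X\in\CG$ is \emph{singular} if $E^2_iX=0$ for all $i$. Singular objects form a Serre
subcategory stable under $E^1_i$ and $F^1_i$. We consider the following condition.
\begin{itemize}
\item[(S)] $\Ext^*_\CC(\Delta X,\Delta Y)=0$ for all pairs $(X,Y)$ of degree $>0$ with $X$ singular.
\end{itemize}

\begin{prop}
\label{pr:S}
Condition (S) holds if $\Gg$ has finite type. It also holds if $\BC\otimes K_0(\CG)$ is isotypic for one
of the two copies of $\Gg$.
\end{prop}

\begin{proof}
Assume (S) fails. Choose $\beta>0$ of minimal height, and then $m$ minimal, such that
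$e(X,Y)=\Ext^m(\Delta X,\Delta Y)$ is non-zero for some pair of degree $\beta$ with $X$ singular. On
such pairs, $e$ is left exact in both variables.

Let $X$ be singular and let $(E^1_iX,Y)$ have degree $\beta$. We have $E_i\Delta X\simeq\Delta E^1_iX$.
We have also $\Ext^*(\Delta X,\Delta F^2_iY)=0$. Indeed, this pair has degree $\beta-\alpha_i$, so the
vanishing follows from the choice of $\beta$ and from (\ref{eq:ext}), using
$\Ext^*_\CG(X,F^2_iY)=\Ext^*_\CG(E^2_iX,Y)=0$ when $\beta=\alpha_i$. By adjunction and (\ref{eq:axiom}),
we obtain
$$e(E^1_iX,Y)\simeq e(X,F^1_iY).$$

Fix now a pair with $e(X,Y)\neq 0$, where $X\in\CG_{\lambda,\mu}$ is singular and $\lambda$ is maximal.
We can assume that $X$ and $Y$ are simple. If $E^1_iY\neq 0$, then $Y$ embeds in $F^1_iE^1_iY$, hence
$e(E^1_iX,E^1_iY)\neq 0$, contrary to the choice of $\lambda$. So $E^1_iY=0$ for all $i$.

It follows that $\lambda-\beta$ is a highest weight for the first copy of $\Gg$, while $\lambda$ is a
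weight. Similarly, $\mu$ is a highest weight for the second copy, while $\mu+\beta$ is a weight. So
$\BC\otimes K_0(\CG)$ is isotypic for neither copy.

Let $n=\max(0,\langle\lambda,\alpha_i^\vee\rangle)$. We have $(F^1_i)^nX\neq 0$, so $X$ is a quotient of
$(E^1_i)^n(F^1_i)^nX$ and $e((F^1_i)^nX,(F^1_i)^nY)\neq 0$. In particular $(F^1_i)^nY\neq 0$. Since
$E^1_iY=0$, this gives $\langle\lambda-\beta,\alpha_i^\vee\rangle\ge n$. So
$\langle\beta,\alpha_i^\vee\rangle\le 0$ for all $i$, hence $(\beta,\beta)\le 0$ and $\Gg$ does not have
finite type.
\end{proof}

\section{A model for the tensor product}

\subsection{Leibniz functors}
Let $\nu\in P$. An object of the category $\CT_\nu$ is a functor $\Phi:\CU\to\CG$ with
$\Phi(1)\in\bigoplus_{\lambda+\mu=\nu}\CG_{\lambda,\mu}$, together with exact sequences
\begin{equation}
\label{eq:leibniz}
0\to E'_i\Phi(u)\xrightarrow{\iota}\Phi(E_iu)\xrightarrow{\pi}E''_i\Phi(u)\to 0
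\end{equation}
that are natural in $u$ and satisfy
\begin{gather}
\label{eq:L1}
\Phi(\phi u)\circ\iota^v=\iota^w\circ\phi',\quad\pi^w\circ\Phi(\phi u)=\phi''\circ\pi^v
\quad\text{ for all }\phi:v\to w,\\
\label{eq:L2}
\pi\circ\Phi(\tau u)\circ\iota=E''_j\iota\circ t\circ E'_i\pi:\ E'_i\Phi(E_ju)\to E''_j\Phi(E_iu).
\end{gather}
Morphisms are natural transformations that commute with $\iota$ and $\pi$. We put
$\CT=\bigoplus_\nu\CT_\nu$.

If (\ref{eq:leibniz}) is only required to be a complex, we obtain an abelian category in which $\CT$ is
closed under extensions and under cokernels of injections. So $\CT$ is an exact category. A morphism $g$ of
$\CT$ is injective as soon as $g_1$ is injective.

There is a strict action of $\CU$ on $\CT$ by exact functors, given by $(v\Phi)(u)=\Phi(uv)$. The category
$\CT$ and this action depend only on the induced structure on $\CG$. By Lemma \ref{le:induced}, we have an
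exact functor
$$\Gamma:\CE\to\CT,\quad (\Gamma M)(u)=G(uM),$$
and it commutes with the actions of $\CU$.

\begin{rem}
Suppose (\ref{eq:leibniz}) splits for $u=1$. The off-diagonal entry of $\Phi(x)$ is then a map
$E''_i\Phi(1)\to E'_i\Phi(1)$, of the kind that appears in Rouquier's tensor product, cf.\ \cite{MaRou,Mc}.
For two copies of the minimal vector $2$-representation of $\Gsl_2$, this map determines an object of
$\CT_0$. There are three indecomposable objects. They correspond to the two Verma modules and to the
projective-injective module in the principal block of category $\mathcal{O}$.
\end{rem}

We still denote by $t:v'w''\to w''v'$ the iterates of $t$. Induction on $v$ and on $w$ gives the following
consequences of (\ref{eq:L2}):
\begin{align}
\label{eq:it1}
\pi\circ\Phi(\omega_{v,E_j}u)\circ\iota^v&=E''_j\iota^v\circ t\circ v'\pi,\\
\label{eq:it2}
\pi^w\circ\Phi(\omega_{E_i,w}u)\circ\iota&=w''\iota\circ t\circ E'_i\pi^w.
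\end{align}

\subsection{Commutation}

\begin{prop}
\label{pr:t}
The morphisms $t:E'_iE''_j\to E''_jE'_i$ are invertible.
\end{prop}

\begin{proof}
The two functors are exact and their values on any object have the same length. So it is enough to prove
that $t$ is surjective on a simple object $X$ with $E'_iX\neq 0$ and $E''_jX\neq 0$. Let $l$ be the level
of $X$, let $b$ be maximal such that $(E''_j)^bX\neq 0$, and let $w=E_j^b$ and $\omega=\omega_{E_i,w}$.
By (\ref{eq:it2}), the map $t_b=t:E'_iw''X\to w''E'_iX$ is the level $l+b$ part of
$\pi^w\circ G(\omega\Delta X)\circ\iota$.

Let $T$ be the head of $E'_iX$, which is simple by (CR). We show first that the composition of $t_b$ with
$w''E'_iX\to w''T$ is not zero. Let $N=(w\Delta X)^{\ge l+b}\simeq\Delta w''X$. The composition is
$G^{l+b}h$, where
$$h:E_iN\to E_iw\Delta X\xrightarrow{\omega}wE_i\Delta X\to w\Delta T.$$
The source of $h$ has levels $\ge l+b$ and its target has levels $\le l+b$, so it is enough to see that
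$h\neq 0$. The adjoint of $h$ is
$$F_j^bE_iN\xrightarrow{\sigma}E_iF_j^bN\xrightarrow{E_iq}E_i\Delta X\to\Delta T,$$
where the first map is an iterate of $\sigma$ and $q$ is adjoint to the inclusion $N\to w\Delta X$. The
composition factors of a proper subobject of $\Delta X$ have levels $<l$, so those of its image by $w$ have
levels $<l+b$. It follows that $q$ is surjective. By (A1), the object $E_iF_j^bN$ is generated by the image
of $\sigma$ and by images of $F_j^{b-1}N$. The latter object has levels $>l$, so it has no non-zero map to
$\Delta T$. Hence the adjoint of $h$ is surjective, and $h\neq 0$.

\smallskip
Next, $t_b$ commutes with the action of $\End_\CU(w)$. Indeed, crossings of $w$ slide through $\omega$, and
a dot slides through $\omega$ up to a term of the form $\chi_1E_i\circ E_i\chi_2$. Such a term does not
contribute, by (\ref{eq:L1}) and because $\pi\circ\iota=0$.

The nil affine Hecke algebra $\End_\CU(w)$ is a matrix algebra of size $b!$ over its center. So
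$w''=H^{\oplus b!}$ for an exact functor $H$, and the image of $t_b$ is $J^{\oplus b!}$ for some
$J\subset HE'_iX$. By (CR) and the Krull--Schmidt theorem, $HE'_iX\simeq E^1_iS$ with $S$ simple, so
$HE'_iX$ has a simple head. Since $(E^2_j)^{b+1}T=0$ and $w''T\neq 0$, its quotient $HT$ is simple by (CR).
As $J$ has a non-zero image in $HT$, the map $t_b$ is surjective.

\smallskip
Let $Q$ be the cokernel of $t:E'_iE''_jX\to E''_jE'_iX$. The last factor of $t_b$ is $(E''_j)^{b-1}t$,
hence $(E^2_j)^{b-1}$ kills $Q$ and $F^1_iQ$. If $Q\neq 0$, there is a non-zero map $E^2_jX\to F^1_iQ$, and
the head of $E^2_jX$ is a composition factor of $F^1_iQ$. This contradicts (CR).
\end{proof}

\subsection{Pure objects}
Given $Z\in\CG$, we denote by $Z_{\lambda,*}$ (resp. $Z_{*,\mu}$) the sum of its components with first
weight $\lambda$ (resp. second weight $\mu$). An \emph{$\iota$-module} is a functor $\Psi:\CU\to\CG$ with
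natural maps $\iota:E'_i\Psi(u)\to\Psi(E_iu)$ that satisfy the first equality of (\ref{eq:L1}). It is the
direct sum of the $\iota$-modules $\Psi_{*,\mu}$.

The next lemma rests on a version of the shuffle filtration of \cite{KhLa1}.

\begin{lemma}
\label{le:pure}
Let $\Phi\in\CT$ with $\Phi(1)=X\in\CG_{\lambda,\mu}$.
\begin{itemize}
\item[(i)] The maps $\pi^w:\Phi(w)_{\lambda,*}\to w''X$ and $\iota^w:w'X\to\Phi(w)_{*,\mu}$ are invertible.
\item[(ii)] Let $\Psi$ be an $\iota$-module. A natural transformation $g:\Phi_{\lambda,*}\to\Psi$ extends
uniquely to a morphism of $\iota$-modules $\Phi\to\Psi$. If $\Psi\in\CT$ and $g$ commutes with $\pi$, then the
extension is a morphism of $\CT$.
\item[(iii)] Let $\Psi\in\CT$. A morphism of $\iota$-modules $\Psi_{*,\mu}\to\Phi_{*,\mu}$ extends uniquely to
a morphism $\Psi\to\Phi$ of $\CT$.
\end{itemize}
\end{lemma}

\begin{proof}
The first weights of $E'_i\Phi(w)$ are $>\lambda$ and the second weights of $E''_i\Phi(w)$ are $>\mu$. This
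gives (i).

Given a shuffle $s$ of $v$ and $w$ into $u$ and an $\iota$-module $\Psi$, we put
$$\theta_s=\Psi(\tau_s)\circ\iota^v:v'\Psi(w)\to\Psi(u).$$
Assume $u=E_ju_1$ and let $s_1$ be the shuffle obtained by deleting the first letter. If that letter comes
from $v$, then $\theta_s=\iota\circ E'_j\theta_{s_1}$. If it comes from $w$ and if $\Psi\in\CT$, then
(\ref{eq:it1}) gives
$$\pi\circ\theta_s=E''_j\theta_{s_1}\circ t\circ v'\pi.$$
These two formulas, together with (i), Proposition \ref{pr:t} and (\ref{eq:leibniz}), show by induction on
$u$ that
$$(\theta_s)_s:\bigoplus_s v'\bigl(\Phi(w)_{\lambda,*}\bigr)\iso\Phi(u),$$
where $s$ runs over all the ways to write $u$ as a shuffle of two words $v$ and $w$.

An extension of $g$ must satisfy $g_u\circ\theta_s=\theta_s\circ v'g_w$, and we take this as a definition.
By (B1) and (\ref{eq:L1}), we have
$g_u\circ\Phi(\phi)\circ\iota^v=\Psi(\phi)\circ\iota^v\circ v'g_w$ on $v'(\Phi(w)_{\lambda,*})$ for every
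$\phi:vw\to u$. So $g$ is natural in $u$. The two formulas above show that $g$ commutes with $\iota$, and
with $\pi$ under the additional assumption. This proves (ii).

The definition of $\CT$ is invariant under passing to $\CG^{\mathrm{opp}}$, using $\CU\iso\CU^{\mathrm{opp}}$,
and exchanging $E'_i$ with $E''_i$ and $\iota$ with $\pi$. Assertion (iii) is dual to (ii).
\end{proof}

\begin{cor}
\label{co:filtration}
Every object of $\CT$ is an iterated extension of objects $\Gamma\Delta X$.
\end{cor}

\begin{proof}
Let $\Psi\in\CT_\nu$ be non-zero, let $\lambda$ be a minimal first weight of $\Psi(1)$ and let
$X=\Psi(1)_{\lambda,*}$. As in Lemma \ref{le:pure}(i), the maps $\pi^w$ identify $\Psi(w)_{\lambda,*}$
with $w''X$. Lemma \ref{le:pure}(ii) provides a morphism $\Gamma\Delta X\to\Psi$. It is injective on the
empty word, hence it is injective and its cokernel is in $\CT$. We conclude by induction on the length of
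$\Psi(1)$.
\end{proof}

Let $\CU_\beta$ be the full subcategory of $\CU$ of words of weight $\beta$, which is empty unless
$\beta\ge 0$. Let $\CG[\beta]$ be the abelian category of functors $\CU_\beta\to\CG$, that is, of modules
in $\CG$ over the quiver Hecke algebra of weight $\beta$. Given $X\in\CG$, we denote by $E'_\beta X$ and
$E''_\beta X$ the objects $w\mapsto w'X$ and $w\mapsto w''X$ of $\CG[\beta]$.

\begin{prop}
\label{pr:homT}
Let $(X,Y)$ be a pair of degree $\beta$. There is an isomorphism and there is an injection
$$\Hom_\CT(\Gamma\Delta X,\Gamma\Delta Y)\iso\Hom_{\CG[\beta]}(E''_\beta X,E'_\beta Y),$$
$$\Ext^1_\CT(\Gamma\Delta X,\Gamma\Delta Y)\hookrightarrow\Ext^1_{\CG[\beta]}(E''_\beta X,E'_\beta Y).$$
\end{prop}

\begin{proof}
Let $X\in\CG_{\lambda,\mu}$ and $\mu'=\mu+\beta$. Consider the exact functor
$r:\CT_{\lambda+\mu}\to\CG[\beta]$ that restricts $\Psi_{*,\mu'}$ to $\CU_\beta$. By Lemma \ref{le:pure}(i),
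it sends $\Gamma\Delta X$ to $E''_\beta X$ and $\Gamma\Delta Y$ to $E'_\beta Y$. By Lemma \ref{le:pure}(ii),
morphisms of $\iota$-modules $(\Gamma\Delta X)_{*,\mu'}\to\Psi_{*,\mu'}$ correspond bijectively to morphisms
$E''_\beta X\to r\Psi$. Lemma \ref{le:pure}(iii), applied to $\Gamma\Delta Y$, now gives the first assertion.

Let $\Psi$ be an extension of $\Gamma\Delta X$ by $\Gamma\Delta Y$ such that $r\Psi$ splits. Then the
extension of $\iota$-modules $\Psi_{*,\mu'}$ has a section, hence a retraction. By Lemma \ref{le:pure}(iii),
the retraction extends to a retraction $\Psi\to\Gamma\Delta Y$.
\end{proof}

\section{Comparison with the model}

\subsection{Reconstruction}

\begin{thm}
\label{th:main}
Assume (S) holds. Then $\Gamma:\CE\to\CT$ is an equivalence of exact categories.
\end{thm}

\begin{proof}
Given $M,M'\in\CE_\nu$, let $K^m(M,M')$ be the $m$-th cohomology group of the cone of
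$R\Hom_\CE(M,M')\to R\Hom_\CT(\Gamma M,\Gamma M')$. It is zero for $m<-1$ and there is an exact sequence
$$\cdots\to\Ext^m_\CC(M,M')\to\Ext^m_\CT(\Gamma M,\Gamma M')\to K^m(M,M')\to
\Ext^{m+1}_\CC(M,M')\to\cdots.$$
Short exact sequences in either variable give long exact sequences for $K^*$.

We will show that $K^m=0$ for $m\le 1$. This means that $\Gamma$ is bijective on $\Hom$ and on $\Ext^1$ and
is injective on $\Ext^2$. By Corollary \ref{co:filtration}, it implies that $\Gamma:\CE_\nu\to\CT_\nu$ is an
equivalence of exact categories. We proceed by descending induction on $\nu$, and for a given $\nu$ by
induction on $m\in\{-1,0,1\}$. Since $K^{m-1}=0$, the functor $K^m(-,M')$ takes surjections to injections.
It is enough to prove that $K^m(\Delta X,\Delta Y)=0$ for a pair $(X,Y)$ of degree $\beta$.

\medskip
\emph{Reductions.}
If $\beta\not\ge 0$, the result follows from (\ref{eq:ext}) and Proposition \ref{pr:homT}. If $\beta=0$, the
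composition
$$\Ext^*_\CC(\Delta X,\Delta Y)\to\Ext^*_\CT(\Gamma\Delta X,\Gamma\Delta Y)\to\Ext^*_\CG(X,Y)$$
is bijective, where the second map is the evaluation at the empty word. That map is injective in degrees $0$
and $1$ by Proposition \ref{pr:homT}, and the result follows again.

Assume $\beta>0$. We can take $X$ simple. If $X$ is singular, then $E''_\beta X=0$ and we conclude by (S)
and Proposition \ref{pr:homT}. Otherwise, fix $i$ such that $Z=E^2_iX\neq 0$ and put $L=F_i\Delta Z$. There
are surjections $L\to\Delta F^2_iZ\to\Delta X$, so it is enough to show that $K^m(L,\Delta Y)=0$.

Applying $E_i$ and composing with $\Gamma\eta$, we obtain maps
$$\zeta^r:\Ext^r_\CT(\Gamma L,\Gamma\Delta Y)\to\Ext^r_\CT(\Gamma\Delta Z,\Gamma E_i\Delta Y).$$
The map $\zeta^r\circ\Gamma$ is the adjunction isomorphism followed by $\Gamma$ in weight $\nu+\alpha_i$. It
is bijective for $r\le 1$ and injective for $r=2$. It follows that
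$$K^{-1}(L,\Delta Y)=0\quad\text{ and }\quad K^r(L,\Delta Y)\simeq\ker\zeta^r\ \text{ for }r=0,1.$$
This settles the case $m=-1$.

Since $\Gamma$ is an equivalence in weights $>\nu$, an object $\Psi\in\CT_\nu$ defines a descent datum
$N_\Psi$ in $\CC$, with $\Gamma N_\Psi(u)\simeq u\Psi$. We have $N_{\Gamma M}\simeq DM$. A morphism
$N_\Phi\to N_\Psi$ is the same as a natural family $g_u:\Phi(u)\to\Psi(u)$, defined for $u\neq 1$, that is
compatible with the sequences (\ref{eq:leibniz}) for $u\neq 1$.

\medskip
\emph{The case $m=0$.}
Let $g\in\ker\zeta^0$. By Lemma \ref{le:descent}, we have $g_u=0$ for $u\neq 1$. The sequence
(\ref{eq:leibniz}) for $u=1$ shows that the image of $g_1$ is killed by $E^1_i$ and $E^2_i$. This image is a
quotient of $GL\simeq F^1_iZ\oplus F^2_iZ$, so it is zero by adjunction. Hence $g=0$.

\medskip
\emph{The case $m=1$.}
We use induction on the height of $\beta$. Assume first $\beta=\alpha_j$. Here we argue directly, replacing
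$X$ by a projective cover. The object $E''_jX$ is then projective, so $\Hom$ and $\Ext^1$ from $E''_\beta X$
to $E'_\beta Y$ in $\CG[\beta]$ are the kernel and the cokernel of the endomorphism
$h\mapsto x'\circ h-h\circ x''$ of $\Hom_\CG(E''_jX,E'_jY)$. They have the same dimension. Proposition
\ref{pr:homT}, the cases $m\le 0$ and Lemma \ref{le:euler} give
\begin{multline*}
\dim\Ext^1_\CT(\Gamma\Delta X,\Gamma\Delta Y)\le\dim\Hom_\CT(\Gamma\Delta X,\Gamma\Delta Y)\\
=\dim\Hom_\CC(\Delta X,\Delta Y)=\dim\Ext^1_\CC(\Delta X,\Delta Y).
\end{multline*}
As $\Gamma$ is injective on $\Ext^1$, it is bijective on this group. Since $\Ext^2_\CC(\Delta X,\Delta Y)=0$,
we obtain $K^1(\Delta X,\Delta Y)=0$.

\smallskip
Assume now that $\beta$ has height at least $2$. We go back to the simple object $X$, of level $l$, and to
$L$. The levels of $L$ are in $\{l,l+1\}$ and $Y$ has level $\ge l+2$. Consider an extension
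$$0\to\Gamma\Delta Y\to\Psi\to\Gamma L\to 0$$
whose class is in $\ker\zeta^1$. This means that $\eta:\Delta Z\to E_iL$ lifts to a map
$f:\Delta Z\to N_\Psi(E_i)$. We have to show that the extension splits.

Let $c$ be the endomorphism of $E_i\Psi$ given by the endomorphism $c_i$ of $N_\Psi(E_i)$. By Lemma
\ref{le:curl}, its components at non-empty words are zero. Let $\Psi_1\subset\Psi$ be the inverse image of
$\Gamma\Delta F^1_iZ$. The pair $(F^1_iZ,Y)$ has degree $\beta-\alpha_i$, a case that has been treated, so
$\Psi_1$ is in the essential image of $\Gamma$. Now $c_i$ is natural and vanishes on descent data of the form
$DM$. So the component of $c$ at the empty word kills $\Psi_1(E_i)$ and takes values in $GE_i\Delta Y$. It is
therefore induced by a map
$$GE_i\Delta F^2_iZ\to GE_i\Delta Y.$$
The source has levels $\le l+1$ and the target has levels $\ge l+2$. Hence $c=0$.

By Lemma \ref{le:descent}, the map $f$ comes from a morphism $DL\to N_\Psi$, and by the injectivity
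statement this morphism is a section of $N_\Psi\to DL$. We obtain sections
$g_u:(\Gamma L)(u)\to\Psi(u)$ for $u\neq 1$. As $GL$ and $Y$ have no level in common, there is a unique
section $g_1:GL\to\Psi(1)$. It remains to check the compatibility with (\ref{eq:leibniz}) for $u=1$. The two
differences
$$g_{E_j}\circ\iota-\iota\circ E'_jg_1\quad\text{ and }\quad\pi\circ g_{E_j}-E''_jg_1\circ\pi$$
vanish after projection to $\Gamma L$. So they are maps
$$E'_jGL\to GE_j\Delta Y\quad\text{ and }\quad GE_jL\to E''_jY.$$
The first goes from levels $\le l+1$ to levels $\ge l+2$, and the second from levels $\le l+2$ to levels
$\ge l+3$. Both are zero, and $g$ splits the extension.
\end{proof}

Together with Proposition \ref{pr:homT}, the theorem determines the maps between standard objects.

\begin{cor}
Assume (S) holds. Given a pair $(X,Y)$ of degree $\beta$, we have
$\Hom_\CC(\Delta X,\Delta Y)\simeq\Hom_{\CG[\beta]}(E''_\beta X,E'_\beta Y)$.
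\end{cor}

\subsection{Uniqueness}
Let $\tilde\CC$ be a tensor product over $\tilde\CG$. An \emph{equivalence of induced structures} is a
weight-preserving equivalence $\Theta:\CG\iso\tilde\CG$ with isomorphisms $\Theta E'_i\iso E'_i\Theta$ and
$\Theta E''_i\iso E''_i\Theta$ that are compatible with the two actions of $\CU$ and with $t$.

\begin{thm}
\label{th:unique}
Assume that $\Gg$ has finite type, or that $\BC\otimes K_0(\CG)$ is isotypic for one of the two copies of
$\Gg$. Given an equivalence of induced structures $\Theta$, there is an equivalence of $2$-representations
$\hat\Theta:\CC\iso\tilde\CC$ such that $\hat\Theta\Delta\simeq\Delta\Theta$.

In particular, there is at most one strict tensor product over $\CG$, up to equivalence.
\end{thm}

\begin{proof}
The modules $\BC\otimes K_0(\CG)$ and $\BC\otimes K_0(\tilde\CG)$ have the same character, so Proposition
\ref{pr:S} applies to both $\CC$ and $\tilde\CC$. Composition with $\Theta$ is an equivalence of exact
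categories $\CT\iso\tilde\CT$ that commutes with the actions of $\CU$. By Theorem \ref{th:main}, it gives an
equivalence of exact categories $\hat\Theta:\CE\iso\tilde\CE$ with $G\hat\Theta\simeq\Theta G$, together with
isomorphisms $\hat\Theta E_i\iso E_i\hat\Theta$ compatible with $x$ and $\tau$. Since $\hat\Theta$ preserves
levels, we have $\hat\Theta\Delta\simeq\Delta G\hat\Theta\Delta\simeq\Delta\Theta$.

The equivalence $\hat\Theta$ preserves projective objects, hence it extends to an equivalence
$\CC\iso\tilde\CC$. The isomorphisms $\hat\Theta E_i\iso E_i\hat\Theta$ extend by right exactness. Their mates
are invertible because $\hat\Theta$ is an equivalence. So $\hat\Theta$ is an equivalence of
$2$-representations.
\end{proof}

\subsection{Infinite type}
Given a dominant weight $\kappa$, let $\CL(\kappa)$ be the category of finite-dimensional modules over the
cyclotomic quiver Hecke algebras of highest weight $\kappa$ \cite{KaKa,We1}.

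\begin{thm}
\label{th:infinite}
Assume $\Gg$ does not have finite type. There is a finite $2$-representation $\CV$ and there are two tensor
products over $\CV\boxtimes\CV$ that have the same induced structure and are not equivalent as
$2$-representations.
\end{thm}

\begin{proof}
By \cite[Theorem 4.3]{Kac}, there is $\beta>0$ such that $\kappa=-\beta$ is dominant. Let
$\CV=\CL(0)\oplus\CL(\kappa)$. Webster's category $\CW$ for $(\kappa,\kappa)$ is a tensor product over
$\CL(\kappa)\boxtimes\CL(\kappa)$ \cite{We1}, \cite[\S 3]{LoWe}. So
$$\CC=\CL(0)\oplus\CW\oplus\CL(\kappa)\oplus\CL(\kappa)$$
is a tensor product over $\CV\boxtimes\CV$. The last two summands have strata $(0,\nu)$ and $(\nu,0)$, where
$\nu$ runs over the weights of $\CL(\kappa)$. Since $\nu\le\kappa<0$, we have $(0,\nu)<(\nu,0)$.

Let $\CA$ be the category of arrows $M_0\to M_1$ of $\CL(\kappa)$, with the componentwise action of $\GA$. We
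stratify $\CA_\nu$ by the subcategory of arrows with $M_1=0$, to which we give the label $(0,\nu)$. The
quotient gets the label $(\nu,0)$. The standardization functors are
$$\Delta_{0,\nu}(M)=(M\to 0)\quad\text{ and }\quad\Delta_{\nu,0}(M)=(0\to M).$$
They are exact and they commute with the action of $\GA$. If $M$ is projective, then $(0\to M)$ and
$(M\xrightarrow{\id}M)$ are projective, and the latter is an extension of $\Delta_{0,\nu}(M)$ by
$\Delta_{\nu,0}(M)$. It follows that $\tilde\CC=\CL(0)\oplus\CW\oplus\CA$ is a tensor product over
$\CV\boxtimes\CV$ with the same induced structure as $\CC$.

The weights of $\CW$ are $\le 2\kappa<\kappa$. So $\CC_\kappa$ is semisimple, while $\tilde\CC_\kappa$ is the
category of representations of a quiver of type $A_2$.
\end{proof}

\end{document}
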